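\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath,bm}
\usepackage{a4wide}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bX}{\bm{X}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{How far apart are the vertices of a preferential attachment graph with random initial degrees?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine the typical distance in preferential attachment graphs with random initial degrees, a problem left open by van der Hofstad and Zhu. We cover every power-law exponent $\alpha>1$ of the initial degree, every initial degree of finite variance that does not produce a tree, and every admissible attachment parameter. For $\alpha<2$ the distance is 2 or 3, in proportions that remain random in the limit. For $\alpha=2$ it is 3 or 4, in explicit deterministic proportions. For $\alpha>2$ it is of order $\log\log t$, $\log t/\log\log t$ or $\log t$, and we identify the constant in each case. In the doubly logarithmic regime the constant is not a function of the degree exponent: it takes all values between those known for the configuration model and for preferential attachment with constant initial degree.
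\end{abstract}

\section{Introduction}

In the Barab\'asi--Albert model \cite{BA}, made precise in \cite{BRST}, vertices arrive one at a time and each sends a fixed number $m$ of edges to earlier vertices, with a bias towards those of large degree. The model and its variants reproduce two properties of real networks, power-law degrees and short paths. The usual measure of the second property is the \emph{typical distance}, the graph distance between two vertices chosen independently and uniformly.

Suppose that $m\ge2$ and that a vertex is chosen with probability proportional to its degree plus $\delta$, so that the degree exponent is $\tau=3+\delta/m$. The typical distance at time $t$ is then known to first order. It is $\log t/\log\log t$ for $\delta=0$, by Bollob\'as and Riordan \cite{BR}. It is $4\log\log t/|\log(\tau-2)|$ for $\delta<0$, by Dommers, van der Hofstad and Hooghiemstra \cite{DHH} and Dereich, M\"onch and M\"orters \cite{DMM}. For $\delta>0$ it is of order $\log t$ \cite{DHH}. The constant was recently found by van der Hofstad and Zhu \cite{HZ}, and Du, Gong, Li and Zhu \cite{DGLZ} showed that it also governs the diameter. For the configuration model, the cases of finite variance, infinite variance and infinite mean are treated in \cite{HHM}, \cite{HHZ} and \cite{EHHZ}. When $\tau\in(2,3)$ the constant in that model is 2 instead of 4, which led to the division of such networks into two universality classes \cite{DMM}.

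The vertices of a real network do not all arrive with the same degree. The PARID-model (Preferential Attachment with Random Initial Degrees) of Deijfen, van den Esker, van der Hofstad and Hooghiemstra \cite{DEHH} takes this into account. Let $X_1,X_2,\dots$ be independent copies of a positive integer valued random variable $X$, let $\Lambda(t)=X_1+\dots+X_t$, and fix a real number $\delta$ with
$$
w_*:=\delta+\min\{x:\PP[X=x]>0\}>0 .
$$
The multigraph $G_1$ consists of the vertices $0$ and $1$, joined by $X_1$ edges. For $t\ge2$ we obtain $G_t$ from $G_{t-1}$ by adding the vertex $t$ with $X_t$ edges. Given $G_{t-1}$ and $X_t$, their other endpoints are independent, and each equals $i\le t-1$ with probability
$$
\frac{d_i(t-1)+\delta}{2\Lambda(t-1)+t\delta},
$$
where $d_i(s)$ is the degree of $i$ in $G_s$.

Suppose that $X$ follows a power law with exponent $\alpha$. If $\alpha>2$, the degree distribution converges to a power law with exponent $\min\{\alpha,3+\delta/\EE[X]\}$ \cite{DEHH}, and the local limit was identified by Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR}. For $\delta=0$, Makai, Polito and Sacerdote \cite{MPS} proved that the proportion of vertices of a given degree still concentrates when $\alpha=2$, and that it does not when $\alpha\in(1,2)$. To our knowledge the distances in this model have not been determined in any of these regimes. They are the first item in the list of open problems in \cite[Section 1.4]{HZ}.

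We solve this problem for all $\alpha$ and $\delta$. The threshold found in \cite{MPS} reappears: the empirical law of the distances has a random limit for $\alpha<2$ (Theorem~\ref{thm:1}) and a deterministic one for $\alpha=2$ (Theorem~\ref{thm:2}). For $\alpha>2$ the degree exponent is decided by the stronger of two mechanisms, the initial degrees and the attachment rule, but both can enter the distance. As a result the two universality classes above are the endpoints of a continuous family (Theorem~\ref{thm:3}). Finally, the results of \cite{BR} and \cite{HZ} on typical distances have counterparts for every initial degree of finite variance and for $\alpha=3$ (Theorem~\ref{thm:4}).

Section~\ref{results} states the four theorems and explains the ideas behind them. Section~\ref{proofs} contains the proofs, each preceded by the lemmas it needs.

\section{Main results}\label{results}

We begin with notation. An event holds with high probability (whp) if its probability tends to 1 as $t\to\infty$. Intervals such as $[0,s]$ also denote sets of vertices, and we omit integer parts where they do not matter. Positive constants $c,C$ may change from line to line and do not depend on $t$. Let $u,u'$ be independent uniform vertices of $G_t$, let $H_t$ be their distance, and let
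$$
\chi_l(t)=\PP[H_t=l\mid G_t]
$$
be the proportion of pairs at distance $l$.

Throughout we assume that one of the following holds:
\begin{itemize}
\item $\PP[X>x]\sim\beta x^{1-\alpha}$ as $x\to\infty$, for some $\beta>0$ and $\alpha\in(1,3]$;
\item $\EE[X^2]<\infty$ and $\PP[X\ge2]>0$.
\end{itemize}
We refer to the second case as $\alpha>3$; the value of $\alpha$ then plays no role. The condition $\PP[X\ge2]>0$ only excludes $X\equiv1$, for which $G_t$ is a tree.

The limit for $\alpha\in(1,2)$ is built from a Poisson process on $[0,1]\times(0,\infty)$ with intensity $\beta(\alpha-1)x^{-\alpha}\,dy\,dx$. List its points as $(y_h,x_h)$ with $x_1>x_2>\cdots$, and put
$$
L(y)=\sum_{h:\,y_h\le y}x_h,\qquad q^*_h=\frac{x_h}{2L(y_h-)},\qquad
\varpi_h(y)=\ind{y_h\le y}\frac{x_h}{2L(y)}\prod_{h':\,y_h<y_{h'}\le y}(1+q^*_{h'}).
$$
We shall see that $\sum_h\varpi_h(y)=1$ for almost every $y$. Given the Poisson process, construct a random set $\mathcal N\subset\mathbb N$ as follows. Take independent variables $U$, uniform on $[0,1]$, and $X$. Put in $\mathcal N$ the outcomes of $X$ independent draws from $(\varpi_h(U))_h$. Next, start a process $w$ from $X+\delta$ at time $U$. At each time $y_h>U$ increase it by a Poisson variable of mean $wq_h^*$, and put $h$ in $\mathcal N$ if this variable is not zero. As $\sum_{y_h>U}q_h^*<\infty$, the process is well defined and has finitely many jumps. With $\mathcal N'$ a conditionally independent copy of $\mathcal N$, let
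$$
\chi=\PP\left[\mathcal N\cap\mathcal N'\ne\emptyset\mid (y_h,x_h)_{h\ge1}\right].
$$

\begin{theorem}\label{thm:1}
Let $\alpha\in(1,2)$. Then $(\chi_2(t),\chi_3(t))$ converges in distribution to $(\chi,1-\chi)$. The variable $\chi$ lies in $(0,1)$ almost surely and is not almost surely constant. In particular $\PP[H_t=2]\to\EE[\chi]$ and $\PP[H_t=3]\to1-\EE[\chi]$.
\end{theorem}

At $\alpha=2$ concentration is restored. Let $b_k=0$ if $\PP[X\le k]=0$, and otherwise
\begin{equation}\label{eq:bk}
b_k=\frac{2\,\EE\left[(X+\delta)(X+\delta+1)\ind{X\le k}\right]}{(k+\delta)(k+\delta+1)(k+\delta+2)}.
\end{equation}
For $\delta=0$ and $\PP[X=i]=\beta i^{-2}$ this is the degree distribution obtained in \cite{MPS}.

\begin{theorem}\label{thm:2}
Let $\alpha=2$. Then
$$
\chi_3(t)+\chi_4(t)\overset{p}{\to}1\qquad\text{and}\qquad
\chi_4(t)\overset{p}{\to}\sum_{k,l\ge1}b_kb_l\binom{k+l}{k}^{-1}.
$$
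\end{theorem}

For $\alpha>2$ we write
$$
\mu=\EE[X],\qquad \sigma=2\mu+\delta,\qquad \gamma=\mu/\sigma,\qquad
\tau=\min\{\alpha,\,3+\delta/\mu\}=\min\{\alpha,\,1+1/\gamma\}.
$$

\begin{theorem}\label{thm:3}
Let $\alpha>2$ and $\tau<3$. Then
$$
\frac{H_t}{\log\log t}\overset{p}{\to}\frac{4}{|\log(\tau-2)|+|\log(\min\{\alpha,3\}-2)|}.
$$
\end{theorem}

The limit is $2/|\log(\tau-2)|$ when $\tau=\alpha$ and $4/|\log(\tau-2)|$ when $\alpha\ge3$. For each fixed $\tau\in(2,3)$ all intermediate values occur: choose $X$ with minimum 1, mean close to 1 and exponent $\alpha\in(\tau,3)$, and take $\delta=(\tau-3)\mu$.

The remaining case is $\alpha\ge3$ and $\delta\ge0$. Put $\omega=\ind{\alpha=3}+\ind{\delta=0}$ and
\begin{equation}\label{eq:moments}
m_0=\EE[(X+\delta)(X+\delta+1)],\qquad m_1=\EE[X(X+\delta)],\qquad m_2=\EE[X(X-1)].
\end{equation}

\begin{theorem}\label{thm:4}
Let $\alpha\ge3$ and $\delta\ge0$. If $\omega=0$, then
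$$
\frac{H_t}{\log t}\overset{p}{\to}\frac1{\log\nu},\qquad\text{where}\quad \nu=\frac{2}{\delta}\left(m_1+\sqrt{m_0m_2}\right)>2 .
$$
If $\omega\in\{1,2\}$, then
$$
\frac{H_t\log\log t}{\log t}\overset{p}{\to}\frac1\omega .
$$
\end{theorem}

For $X\equiv m$ this $\nu$ is the constant of \cite{HHR,HZ}. In \cite{HZ} the degrees are updated after each single edge. For a different model at $\tau=3$, the effect of logarithmic corrections to the degree distribution on distances is studied in \cite{DMM2}.

We now describe the main difficulties and ideas. The P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}, on which \cite{HZ} rests, does not hold for the PARID-model, whose degrees are updated only at the end of a step. The difference is substantial when one vertex can bring a large part of all edges. Our lower bounds use instead an inequality for the probability of prescribed edges which holds for every sequence of initial degrees and loses no constant (Lemma~\ref{lem:edges}). We combine it with path counting as in \cite{BR,DMM} and \cite[Chapter 8]{Hof}. In Theorem~\ref{thm:3} the truncation method of \cite{DMM} has to follow two quantities, the capacities of a vertex to receive and to send edges. They grow doubly exponentially along a path, with different powers, and this produces the two terms in the limit. The matching upper bound uses layers of large vertices joined by young connectors, as in \cite{DHH}, but the connectors now have large initial degree. For Theorem~\ref{thm:1} we adapt the picture of mutually adjacent giant vertices from \cite{EHHZ}.

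For the upper bound in Theorem~\ref{thm:4} we do not use the second moment method of \cite{HZ}. A pigeonhole argument places a typical vertex close to a set whose total degree exceeds every power of $\log t$; the usefulness of large starting sets was also observed in \cite{DGLZ}. The neighbourhoods of such a set grow at the correct rate outside an event of superpolynomially small probability. This is enough to pay for a change of measure to a model which does have an urn representation.

\section{Proofs}\label{proofs}

Theorems~\ref{thm:1}--\ref{thm:4} are proved in Sections~\ref{s:1}--\ref{s:4}. Figure~\ref{fig} shows which lemmas each proof uses directly.

\begin{figure}[ht]
\centering
\begin{tabular}{l|ll}
 & Earlier lemmas & Lemmas of the same section\\ \hline
Theorem~\ref{thm:1} & & \ref{lem:edges}, \ref{lem:weights}, \ref{lem:coupling}\\
Theorem~\ref{thm:2} & \ref{lem:edges}, \ref{lem:weights}, \ref{lem:coupling} & \ref{lem:marks}\\
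Theorem~\ref{thm:3} & & \ref{lem:paths}, \ref{lem:clusters}, \ref{lem:connect}, \ref{lem:heavy}\\
Theorem~\ref{thm:4} & \ref{lem:paths}, \ref{lem:clusters}, \ref{lem:connect} & \ref{lem:urn}, \ref{lem:growth}, \ref{lem:test}
\end{tabular}
\caption{\label{fig}Use of the lemmas in the four proofs.}
\end{figure}

We call $w_i(s)=d_i(s)+\delta\ge w_*$ the \emph{weight} of $i$ and put $w_A(s)=\sum_{i\in A}w_i(s)$. The total weight is $S_s=2\Lambda(s)+(s+1)\delta$, and $w_A(s)/S_s$ is the \emph{share} of $A$. The $X_j$ edges created with $j$ are numbered and called its \emph{stubs}; the older endpoint of a stub is its \emph{target}. We write $\PP_{\bX}$ and $\EE_{\bX}$ when conditioning on $\bX=(X_1,X_2,\dots)$. For $j\ge2$ and $i<j$ let
$$
q_j=\frac{X_j}{S_{j-1}},\qquad M_0=M_1=1,\qquad M_j=M_{j-1}(1+q_j),\qquad \rho_{ij}=\frac{M_{j-1}}{M_iS_{j-1}}.
$$
Since $S_j-S_{j-1}>X_j$, we have $1+q_j\le S_j/S_{j-1}$. Hence, for $1\le i<j$,
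\begin{equation}\label{eq:rho}
M_j/M_i\le S_j/S_i\qquad\text{and}\qquad \rho_{ij}\le1/S_i .
\end{equation}
As weights never decrease, for $1\le i<j\le t$ we also have
\begin{equation}\label{eq:adj}
\PP_{\bX}[i\text{ and }j\text{ are not adjacent}]\le\exp\left(-(X_i+\delta)X_j/S_t\right).
\end{equation}
Finally, $\rise{x}{a}=x(x+1)\cdots(x+a-1)$ and $\fall{x}{a}=x(x-1)\cdots(x-a+1)$.

\subsection{Proof of Theorem~\ref{thm:1}}\label{s:1}

\subsubsection{Lemmas}

The first three lemmas need no assumption on the law of $X$. The use of rising factorials of degrees is classical; see for instance \cite{Mori}.

\begin{lemma}\label{lem:edges}
Let $\mathcal E$ be a set of stubs. For $e\in\mathcal E$ let $j_e\ge2$ be the vertex to which $e$ belongs, and let $i_e<j_e$. Put $a_i=|\{e:i_e=i\}|$. Then
$$
\PP_{\bX}[\text{every }e\in\mathcal E\text{ has target }i_e]\le\prod_i\rise{(X_{i\vee1}+\delta)}{a_i}\prod_{e\in\mathcal E}\rho_{i_ej_e}.
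$$
\end{lemma}

\begin{proof}
Let $a_i(s)=|\{e:i_e=i,\ j_e>s\}|$. Let $Z_s$ be $\prod_{i\le s}\rise{w_i(s)}{a_i(s)}$ times the indicator that all $e$ with $j_e\le s$ have their prescribed target.

Consider step $j$. Write $w_i=w_i(j-1)$ and $n_i=a_i(j-1)-a_i(j)$ for $i<j$. The prescribed stubs of $j$ reach their targets with probability $\prod_i(w_i/S_{j-1})^{n_i}$. In that case $w_i(j)=w_i+n_i+\xi_i$, where the multinomial vector $(\xi_i)$ counts the targets of the other stubs. Its factorial moments satisfy $\EE\prod_i\fall{\xi_i}{r_i}\le\prod_i(w_iq_j)^{r_i}$. For $x>0$ we have
$$
\rise{(x+\xi)}{a}=\sum_{r=0}^a\binom ar\rise{(x+r)}{a-r}\,\fall{\xi}{r},\qquad x^r\,\rise{(x+r)}{a-r}\le\rise xa ,
$$
the first by Vandermonde's identity. Therefore
$$
\EE\prod_{i<j}\rise{(w_i+n_i+\xi_i)}{a_i(j)}\le\prod_{i<j}\rise{(w_i+n_i)}{a_i(j)}(1+q_j)^{a_i(j)}.
$$
Since $w_i^{n_i}\rise{(w_i+n_i)}{a_i(j)}\le\rise{w_i}{a_i(j-1)}$, we obtain
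$$
\EE_{\bX}[Z_j\mid G_{j-1}]\le Z_{j-1}\,\rise{(X_j+\delta)}{a_j}\prod_{i<j}S_{j-1}^{-n_i}(1+q_j)^{a_i(j)} .
$$
Iterate from $Z_1=\rise{(X_1+\delta)}{a_0}\rise{(X_1+\delta)}{a_1}$. The stub $e$ contributes $1/S_{j_e-1}$ and a factor $1+q_j$ for each $j\ge2$ with $i_e<j<j_e$. Their product is $\rho_{i_ej_e}$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $1\le s_0\le s$, let $A\subseteq[0,s]$ be determined by $\bX$, and put $\hat w=\sum_{i\in A}w_i(i\vee s_0)/M_{i\vee s_0}$. Given $\bX$ and $G_{s_0}$, the variable $w_A(s)/M_s$ has mean $\hat w$ and variance at most $\hat w/M_{s_0}$. In particular the share $w_A(s)/S_s$ has conditional variance at most $1/S_{s_0}$.
\end{lemma}

\begin{proof}
Put $W_j=w_{A\cap[0,j]}(j)$. Given $G_{j-1}$, the difference $W_j-W_{j-1}-(X_j+\delta)\ind{j\in A}$ is binomial with mean $q_jW_{j-1}$. Thus $W_j/M_j$, for $j\ge s_0$, is a martingale plus a non-decreasing sequence determined by $\bX$. This gives the mean and shows that $W_{j-1}$ has mean at most $\hat wM_{j-1}$. The $j$-th martingale increment then has variance at most $\hat wM_{j-1}q_j/M_j^2\le\hat w(1/M_{j-1}-1/M_j)$, and we sum over $j$. The last claim follows from $\hat wM_s\le S_s$ and \eqref{eq:rho}.
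\end{proof}

The next lemma describes the edges at finitely many vertices. In it the initial degrees are deterministic and may depend on $t$.

\begin{lemma}\label{lem:coupling}
Let $u_1<\dots<u_4\le t$ have bounded initial degrees, with $S_{u_1}\to\infty$ and $S_t/S_{u_1}$ bounded. Partition the vertices into finitely many deterministic classes, and suppose that for each $k$ the shares of the classes at time $u_k-1$ converge in probability to constants. Then whp no two of the $u_k$ are adjacent. Moreover, there is a coupling under which, whp, the following objects coincide with mutually independent ones:
\begin{itemize}
\item the class of the target of each stub of $u_k$, with a draw from the limiting shares;
\item the process $(w_{u_k}(s))_{u_k\le s\le t}$, with a Markov chain started from $X_{u_k}+\delta$ whose increment at step $j$ from state $w$ is Poisson with mean $wq_j$.
\end{itemize}
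\end{lemma}

\begin{proof}
Non-adjacency follows from Lemma~\ref{lem:edges} and \eqref{eq:rho}. The final weights $w_{u_k}(t)$ have bounded means, by Lemma~\ref{lem:weights} and \eqref{eq:rho}. So, up to an arbitrarily small probability, their sum is at most a constant $R$.

We couple step by step. At step $j$, the numbers of edges received by the $u_k$ are multinomial. By Le Cam's inequality they are within total variation distance $X_j(R/S_{j-1})^2$ of independent Poisson variables. These errors add up to at most $R^2S_t/S_{u_1}^2\to0$. At step $u_k$ the further error is at most $X_{u_k}$ times the distance between the shares and their limits, and its expectation tends to zero.
\end{proof}

We apply this lemma to four independent uniform vertices. By the law of large numbers their pairs $(u_k/t,X_{u_k})$ converge in distribution to independent copies of $(U,X)$, also conditionally on $\bX$. By Skorokhod's representation and dominated convergence it therefore suffices to treat deterministic vertices with constant $X_{u_k}$ for which $u_k/t$ converge to distinct points of $(0,1]$ outside a given null set. The distances within the first pair and within the second pair then give the first two conditional moments of $\chi_l(t)$.

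\subsubsection{Proof of Theorem~\ref{thm:1}}

Let $a_t=t^{1/(\alpha-1)}$. Let $i_h$ be the index of the $h$-th largest of $X_1,\dots,X_t$, with ties broken at random; we call $i_h$ the $h$-th \emph{hub}. By \cite{LWZ}, the sequence $(X_{i_h}/a_t)_{h\ge1}$ and the sum $\Lambda(t)/a_t$ converge jointly in distribution to $(x_h)_{h\ge1}$ and $\sum_hx_h$. The positions $i_h$ form a uniform permutation independent of these values. By Skorokhod's representation we may fix a realisation in which $i_h/t\to y_h$, $X_{i_h}/a_t\to x_h$ and $\Lambda(t)/a_t\to\sum_hx_h$, and in which the empirical law of $(i/t,X_i)$ converges to that of $(U,X)$. Since $t=o(a_t)$, it follows that $q_{i_h}\to q_h^*$, that $S_s/a_t\to2L(y)$ if $s/t\to y\notin\{y_h\}$, and that
\begin{equation}\label{eq:rest}
\lim_{n\to\infty}\ \limsup_{t\to\infty}\ a_t^{-1}\sum_{h>n}(X_{i_h}+|\delta|)=0 .
\end{equation}

Let $s/t\to y\in(0,1]\setminus\{y_h\}$. For $y_h<y$, \eqref{eq:rest} shows that $M_s/M_{i_h}$ converges to the product in the definition of $\varpi_h(y)$. By Lemma~\ref{lem:weights}, the share of $i_h$ at time $s$ converges in probability to $\varpi_h(y)$.

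We check that no weight is lost in the limit. For fixed $\eta\in(0,y)$, the mean share of the vertices in $(\eta t,s]$ other than the first $n$ hubs is at most $\sum_{h>n}(X_{i_h}+\delta)/S_{\eta t}$. By \eqref{eq:rest} this is small for large $n$. The mean share of $[0,\eta t]$ is $\prod_{\eta t<j\le s}(S_{j-1}+X_j)/S_j$. All its factors are at most 1, so for almost every $\eta$ its upper limit is at most
$$
\prod_{h:\,\eta<y_h\le y}\frac{1+q^*_h}{1+2q^*_h}.
$$
As $\eta\to0$ we have $\prod_{\eta<y_h\le y}(1+2q^*_h)=L(y)/L(\eta)\to\infty$. Hence $\sum_{y_h\le y}q^*_h=\infty$, and the displayed product tends to zero. We conclude that $\sum_h\varpi_h(y)=1$.

Now apply Lemma~\ref{lem:coupling}, with the first $n$ hubs as singleton classes and all other vertices as one class. By Lemma~\ref{lem:edges}, the expected number of edges that $u_k$ receives from the latter class is at most $(X_{u_k}+\delta)\sum_{h>n}X_{i_h}/S_{u_k}$. Let $t\to\infty$ and then $n\to\infty$. With probability tending to 1, all neighbours of the $u_k$ are among the first $n$ hubs. Moreover the sets $\{h:i_h\text{ is adjacent to }u_k\}$ converge jointly in distribution to independent copies of $\mathcal N$.

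By \eqref{eq:adj} the first $n$ hubs are whp pairwise adjacent. So two of the $u_k$ are at distance 2 if their sets intersect, and at distance 3 otherwise. It follows that $\EE_{\bX}[\chi_2(t)]\to\chi$, $\EE_{\bX}[\chi_2(t)^2]\to\chi^2$ and $\EE_{\bX}[\chi_2(t)+\chi_3(t)]\to1$. This proves the convergence.

Given the Poisson process, both $\{\mathcal N=\{1\}\}$ and $\{\mathcal N=\{2\}\}$ have positive probability, so $0<\chi<1$. For every $\eps\in(0,1)$ there is, with positive probability, a point with $y_h>1-\eps$ and $q^*_h>1/\eps$. On this event $\chi\ge(1-\eps)^2(1-e^{-w_*/\eps})^2$. Thus $\chi$ takes values arbitrarily close to 1, and it cannot be constant. \qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{s:2}

Here $\alpha=2$. We give each vertex $1\le i\le t$ the \emph{mark} $\zeta_i=\min\{1,\log X_i/\log t\}$.

\subsubsection{A lemma}

\begin{lemma}\label{lem:marks}
Whp $t/\log t\le\max_{i\le t}X_i\le t\sqrt{\log t}$. The measure which gives mass $X_i/(\beta t\log t)$ to $(i/t,\zeta_i)$, for $1\le i\le t$, converges weakly in probability to Lebesgue measure on $[0,1]^2$.
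\end{lemma}

\begin{proof}
The first claim follows from $\PP[X>x]\sim\beta/x$. For $x,y\in(0,1]$, the sum
$$
\sum_{i\le yt}X_i\ind{\zeta_i\le x,\ X_i\le t\sqrt{\log t}}
$$
has mean $(\beta xy+o(1))t\log t$ and variance $O(t^2\sqrt{\log t})$. Chebyshev's inequality gives the second claim.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:2}}

Passing to subsequences, we may fix $\bX$ for which the conclusions of Lemma~\ref{lem:marks} hold. Let $\eta>0$. Uniformly for $y,y'\in[\eta,1]$,
$$
S_{yt}\sim2\beta yt\log t,\qquad q_{yt}\to0,\qquad M_{yt}/M_{y't}\to\sqrt{y/y'} .
$$
Further, the measure with mass $q_j$ at $(j/t,\zeta_j)$ converges on $[\eta,1]\times[0,1]$ to $dy\,d\zeta/(2y)$.

Consider a vertex $u$ with $u/t\to y>\eta$. By Lemma~\ref{lem:weights}, the share at time $u-1$ of $\{i\in(\eta t,u):\zeta_i\le x\}$ converges in probability to
$$
\frac{x}{2y}\int_\eta^y\sqrt{y/y'}\,dy'=x\left(1-\sqrt{\eta/y}\right).
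$$
So the targets of $u$ have asymptotically uniform marks, and they are born after $\eta t$ except with a probability that vanishes as $\eta\to0$. Since $\sum_{j>\eta t}q_j^2\to0$, the Markov chain in Lemma~\ref{lem:coupling} converges to a pure birth process with rate $w/(2y')$ in state $w$ at time $y'$. The vertices responsible for its jumps have, in the limit, independent uniform marks.

For a uniform vertex, this is a birth process with rate $w$ run for the time $\frac12\log(1/U)$, which is exponential with rate 2. Starting from degree $i$, it ends at degree $k\ge i$ with probability
$$
\frac{2}{k+\delta+2}\prod_{h=i}^{k-1}\frac{h+\delta}{h+\delta+2}=\frac{2(i+\delta)(i+\delta+1)}{(k+\delta)(k+\delta+1)(k+\delta+2)} .
$$
Averaging over $i$ gives \eqref{eq:bk}. By Lemma~\ref{lem:coupling}, four uniform vertices therefore have asymptotically independent degrees with law $(b_k)$, and their neighbours have asymptotically independent uniform marks.

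Let $Z$ and $Z'$ be the largest marks among the neighbours of $u$ and of $u'$, and fix $\eps>0$. By \eqref{eq:adj} and a union bound, whp all pairs with $\zeta_i+\zeta_j\ge1+\eps$ are adjacent. Also, some vertex has mark at least $1-\eps$. Consequently, whp, $H_t\le3$ if $Z+Z'\ge1+\eps$, and $H_t\le4$ if $Z,Z'\ge2\eps$.

For the converse, let $u,u'>\eta t$ have bounded initial degrees, and consider paths through vertices born after $\eta t$. By Lemma~\ref{lem:edges} and \eqref{eq:rho}, the expected number of paths $u,i,u'$ is at most
$$
C\,S_{\eta t}^{-2}\sum_{i\le t}X_i^2\le C\,S_{\eta t}^{-2}\,\Lambda(t)\,t\sqrt{\log t}\to0 .
$$
The expected number of paths $u,i,j,u'$ with $\zeta_i+\zeta_j\le1-\eps$ is at most
$$
C\,S_{\eta t}^{-3}\sum_{i,j\le t}X_i^2X_j^2\ind{X_iX_j\le t^{1-\eps}}\le C\,S_{\eta t}^{-3}\,t^{1-\eps}\Lambda(t)^2\to0 .
$$
Letting $\eps,\eta\to0$, we find that whp $H_t=3$ if $Z+Z'>1$, and $H_t=4$ otherwise. The maxima of $k$ and of $l$ independent uniform variables have sum less than 1 with probability $\int_0^1kx^{k-1}(1-x)^l\,dx=\binom{k+l}{k}^{-1}$. This gives the limits of $\EE_{\bX}[\chi_3(t)]$ and $\EE_{\bX}[\chi_4(t)]$. Two independent pairs have asymptotically independent distances, so the conditional variances tend to zero. \qed

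\subsection{Proof of Theorem~\ref{thm:3}}\label{s:3}

From now on $\alpha>2$. The first three lemmas of this section hold for every value of $\tau$.

\subsubsection{Lemmas}

For $0\le i<j$ put $K_{ij}=\sigma^{-1}(i+1)^{-\gamma}(j+1)^{\gamma-1}$. It is convenient to let $X_0$ be a further copy of $X$, independent of the whole graph process. For a sequence $\pi=(\pi_0,\dots,\pi_l)$ of distinct vertices and $i\in\pi$, let $o_i$ and $a_i$ be the numbers of older and of younger neighbours of $i$ along $\pi$.

\begin{lemma}\label{lem:paths}
Almost surely $S_s\sim\sigma s$, and $M_s/s^\gamma$ has a positive finite limit. For every $\eps>0$ there is an almost surely finite function $Q$ of $\bX$ such that, for all $\pi$,
$$
\PP_{\bX}[\pi\text{ is a path}]\le Q\,(1+\eps)^l\prod_{i\in\pi}\fall{X_i}{o_i}\,\rise{(X_i+\delta)}{a_i}\prod_{s=1}^lK_{\pi_{s-1}\wedge\pi_s,\,\pi_{s-1}\vee\pi_s}.
$$
\end{lemma}

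\begin{proof}
Choose $p\in(1,2)$ with $\EE[X^p]<\infty$. By the Marcinkiewicz--Zygmund law, almost surely $\Lambda(s)=\mu s+o(s^{1/p})$. Hence $X_j=o(j^{1/p})$ and
$$
\log(1+q_j)=\frac{X_j}{\sigma j}+O\left(X_jj^{1/p-2}\right).
$$
The series $\sum_jX_jj^{1/p-2}$ has finite mean, and $\sum_j(X_j-\mu)/j$ converges by summation by parts. So $\log M_s-\gamma\log s$ converges.

It follows that $\rho_{ij}/K_{ij}$ is bounded and tends to 1 as $i\to\infty$, uniformly in $j>i$. Apply Lemma~\ref{lem:edges} to each of the $\prod_i\fall{X_i}{o_i}$ choices of stubs along $\pi$. A vertex is the older endpoint of at most two edges of $\pi$, so the number of edges with $\rho_{ij}>(1+\eps)K_{ij}$ is bounded uniformly in $\pi$. These edges, the edge $\{0,1\}$ and the factor of the vertex $0$ are absorbed in $Q$.
\end{proof}

Next we place a typical vertex near a set of large weight. The \emph{parent} of a vertex $j\ge1$ is the target of its first stub. Given $N_1\le t$, put $r=\lceil8\log(t/N_1)\rceil$. For $a\le N_1$, the \emph{cluster} of $a$ is the set of vertices which, following parents, first enter $[0,N_1]$ at $a$ and do so in at most $r$ steps. Two vertices of a cluster are at distance at most $2r$. The intersection of a cluster with $[0,N]$ is determined by $G_N$; we call it the \emph{$N$-part} of the cluster.

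\begin{lemma}\label{lem:clusters}
Let $N_1\to\infty$, $t/N_1\to\infty$ and $N_1\le N\le t$. With probability at least
$$
1-o(1)-\frac{2z(N_1+1)}{w_*N},
$$
a uniform vertex $u\le t$ lies in a cluster whose $N$-part $A$ satisfies $w_A(N)\ge z$.
\end{lemma}

\begin{proof}
If $u$ lies in no cluster, its successive ancestors satisfy $j_1>\dots>j_r>N_1$. By Lemma~\ref{lem:edges} and \eqref{eq:rho}, this has $\PP_{\bX}$-probability at most
$$
\frac1{r!}\Bigl(\sum_{N_1<i\le t}\frac{X_i+\delta}{S_i}\Bigr)^r\le\Bigl(\frac{e\log(S_t/S_{N_1})}{r}\Bigr)^r ,
$$
which tends to zero almost surely.

Condition on $\bX$ and $G_N$, and let $F$ be the union of the $N$-parts of weight less than $z$. Then $w_*|F|\le w_F(N)\le z(N_1+1)$. For $s\ge N$ let $F_s$ be the set of vertices in $[0,s]$ which, following parents, first enter $[0,N]$ in $F$. If $u$ lies in a cluster whose $N$-part has weight less than $z$, then $u\in F_t$.

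Put $Y_s=w_{F_s}(s)/S_s$. At step $s+1$ the set $F_s$ receives $X_{s+1}Y_s$ edges on average, and the new vertex, of weight $X_{s+1}+\delta$, joins it with probability $Y_s$. Since $S_{s+1}-S_s=2X_{s+1}+\delta$, the process $Y_s$ is a martingale. Each vertex born after $N$ thus lies in $F_t$ with probability $Y_N\le z(N_1+1)/(w_*N)$. Adding the bound $|F|/(t+1)$ for $u\le N$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $s+n\le t$ and $y\ge2$, and let $A,B\subseteq[0,s]$ be determined by $G_s$. Given $G_s$, the probability that $S_t\le2\sigma t$ and no vertex of $(s,s+n]$ has a neighbour in $A$ and a neighbour in $B$ is at most
$$
\exp\left(-c\,n\,\PP[X\ge y]\min\left\{1,\frac{y\,w_A(s)}t\right\}\min\left\{1,\frac{y\,w_B(s)}t\right\}\right).
$$
\end{lemma}

\begin{proof}
Let $j\in(s,s+n]$ and condition on $G_{j-1}$ with $S_{j-1}\le2\sigma t$. With probability $\PP[X\ge y]$ we have $X_j\ge y$, and then $j$ has two disjoint groups of at least $y/3$ stubs. The first group hits $A$ with probability at least $1-\exp(-y\,w_A(s)/(6\sigma t))$. Independently, the second hits $B$ with the analogous probability. Multiply the resulting bounds over $j$.
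\end{proof}

For the rest of this section let $\tau<3$, and put
$$
\theta=\min\{\alpha,3\}-2,\qquad \kappa=\tau-2 .
$$
Then $0<\kappa\le\theta\le1$ and $\kappa<1$, and the limit in Theorem~\ref{thm:3} is $4/|\log(\theta\kappa)|$.

\begin{lemma}\label{lem:heavy}
Fix $\eta\in(0,1)$, $\kappa'>\kappa$ and $0<\xi<1/(\tau-1)$. Let $N=(1-\eta)t$ and $W_z=\{i\le N:w_i(N)\ge z\}$. Whp $w_{W_z}(N)\ge tz^{-\kappa'}$ for all $z\in[\log\log t,\,t^\xi]$.
\end{lemma}

\begin{proof}
It suffices to prove $w_{W_z}(N)\ge ctz^{-\kappa}$ along a geometric sequence of values of $z$ covering this range. If $\tau=\alpha$, the number of $1\le i\le N$ with $X_i+\delta\ge z$ is binomial with mean at least $ctz^{1-\alpha}\ge t^{c}$. The Chernoff bound gives the claim.

Otherwise $\gamma=1/(\tau-1)>\xi$ and $\kappa=(1-\gamma)/\gamma$. By Lemma~\ref{lem:weights} and Chebyshev's inequality, $w_{[0,n]}(N)\ge\frac12S_nM_N/M_n$ with probability at least $1-4/(w_*n)$. Together with Lemma~\ref{lem:paths} this shows that whp $w_{[0,n]}(N)\ge c_1n(t/n)^\gamma$ for all powers of two $n\in[t^{(1-\xi/\gamma)/2},N]$. The vertices of $[0,n]$ with weight less than $z=c_1(t/n)^\gamma/4$ carry at most half of this amount. Hence $w_{W_z}(N)\ge ct(t/n)^{\gamma-1}\ge ctz^{-\kappa}$, and these values of $z$ cover the range.
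\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:3}}

\noindent\underline{Upper bound:}

\medskip

Fix $\eta\in(0,1/2)$, $\kappa'\in(\kappa,1)$ and $\lambda\in(1,1/(\theta\kappa'))$. Choose $\xi>1/2$ such that $\xi(\tau-1)<1$ and, if $\alpha<3$, also $\xi(\alpha-1)<1$. Put $N=(1-\eta)t$, $z_0=\log\log t$ and $z_k=\min\{z_{k-1}^\lambda,t^\xi\}$. The first $k^*$ with $z_{k^*}=t^\xi$ is at most $\log\log t/\log\lambda+1$.

Apply Lemma~\ref{lem:clusters} with $N_1=t/z_0^2$ and $z=z_0$, so that $r=o(\log\log t)$. With probability at least $1-2\eta-o(1)$, both $u$ and $u'$ belong to $N$-parts of clusters of weight at least $z_0$, and the conclusion of Lemma~\ref{lem:heavy} holds. This event is determined by $u,u'$ and $G_N$, on which we condition. Whp also $S_t\le2\sigma t$.

Let $A_0$ be the $N$-part containing $u$. Divide the steps after $N$ into consecutive blocks, the $k$-th of length $\eta t/(4k^2)$ for $k\le k^*$, followed by one of length $\eta t/2$. In block $k$ we look for a vertex with a neighbour in $A_{k-1}$ and a neighbour $i_k\in W_{z_k}$, and we put $A_k=\{i_k\}$.

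If $\alpha<3$, take $y=z_k^{\kappa'}$ in Lemma~\ref{lem:connect}. Then $\PP[X\ge y]\ge cy^{-1-\theta}$ and $y\,w_{W_{z_k}}(N)\ge t$. So the exponent in that lemma is at least
$$
ck^{-2}\min\left\{ty^{-1-\theta},\,z_{k-1}y^{-\theta}\right\}\ge ck^{-2}\min\left\{t^{1-\xi(\alpha-1)},\,z_{k-1}^{1-\lambda\theta\kappa'}\right\}.
$$
If $\alpha\ge3$, take $y=2$; the exponent is at least $ck^{-2}z_{k-1}^{1-\lambda\kappa'}$. In both cases the probability that some block fails is at most
$$
\sum_{k\ge1}\exp\left(-ck^{-2}z_0^{c\lambda^{k-1}}\right)+o(1)=o(1).
$$

The same argument applies to $u'$, and we reach two vertices of weight at least $t^\xi$. By Lemma~\ref{lem:connect} with $y=2$, they have a common neighbour in the last block except with probability $\exp(-ct^{2\xi-1})+o(1)$. Thus $H_t\le4r+4k^*+2$ with probability at least $1-2\eta-o(1)$. Let $\eta\to0$ and $\lambda\to1/(\theta\kappa)$.

\bigskip

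\noindent\underline{Lower bound:}

\medskip

Put $\bar\gamma=\max\{\gamma,1/2\}$, so that $\kappa=\min\{\theta,(1-\bar\gamma)/\bar\gamma\}$. Define
$$
D_i=X_i\Bigl(\frac{t+1}{i+1}\Bigr)^{\bar\gamma},\qquad Y_i=X_i\Bigl(\frac{t+1}{i+1}\Bigr)^{1-\bar\gamma}\le D_i,\qquad P_{ij}=\frac{C_1(D_iY_j+Y_iD_j)}{t+1}.
$$
For a suitable constant $C_1$, Lemma~\ref{lem:paths} gives $\PP_{\bX}[\pi\text{ is a path}]\le Q\prod_sP_{\pi_{s-1}\pi_s}$. We work on the event $\{Q\le Q_0\}$, whose probability is close to 1 for large $Q_0$.

Write $\langle\cdot\rangle$ for the expectation over $X_i$ and a uniform index $i\in[0,t]$. Fix $\eps\in(0,1)$ and put $\theta_1=(1-\eps)\theta$, $\kappa_1=(1-\eps)\kappa$. We have $\EE[X^{1+\theta_1}]<\infty$, $\bar\gamma(1+\kappa_1)<1$ and $\bar\gamma+(1-\bar\gamma)\theta_1<1$. Hence, uniformly in $t$,
\begin{equation}\label{eq:DY}
\langle D^{1+\kappa_1}\rangle\le C,\qquad \langle YD^{\theta_1}\rangle\le\langle DY^{\theta_1}\rangle\le C .
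\end{equation}

Fix $\lambda>(\theta_1\kappa_1)^{-1/2}$ and a large constant $\bar Y_0$. Put $\bar Y_k=\bar Y_0^{\lambda^k}$ and $\bar D_k=\bar Y_k^{\sqrt{\theta_1/\kappa_1}}\ge\bar Y_k$. By the choice of $\lambda$,
$$
\eps_k:=\bar D_k\bar Y_{k+1}^{-\theta_1}+\bar Y_k\bar D_{k+1}^{-\kappa_1}\le2\bar Y_k^{-c}.
$$
A vertex $i$ is \emph{$k$-good} if $D_i\le\bar D_k$ and $Y_i\le\bar Y_k$. A sequence $(\pi_0,\dots,\pi_k)$ is good if each $\pi_s$ is $s$-good. Summing over sequences of distinct vertices, let
$$
\mathcal D_k=\frac1{t+1}\sum_{\pi}\EE\Bigl[\ind{\pi\text{ is good}}\,D_{\pi_k}\prod_{s=1}^kP_{\pi_{s-1}\pi_s}\Bigr],
$$
and define $\mathcal Y_k$ in the same way with $Y_{\pi_k}$ in place of $D_{\pi_k}$.

The initial degree of a new vertex $\pi_{k+1}$ is independent of the previous ones. By \eqref{eq:DY}, on restricting to $(k+1)$-good vertices, $\langle D^2\rangle$ is at most $C\bar D_{k+1}^{1-\kappa_1}$, while $\langle DY\rangle$ and $\langle Y^2\rangle$ are at most $C\bar Y_{k+1}^{1-\theta_1}$. Therefore
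$$
\mathcal D_{k+1}\le C\left(\mathcal D_k\bar Y_{k+1}^{1-\theta_1}+\mathcal Y_k\bar D_{k+1}^{1-\kappa_1}\right),\qquad
\mathcal Y_{k+1}\le C(\mathcal D_k+\mathcal Y_k)\bar Y_{k+1}^{1-\theta_1}.
$$
If $\bar Y_0$ is so large that $2C\eps_k\le1$ for all $k$, induction gives $\mathcal D_k\le\bar D_k$ and $\mathcal Y_k\le\bar Y_k$.

On restricting instead to vertices which are not $(k+1)$-good, \eqref{eq:DY} bounds $\langle Y\rangle$ by $C\bar Y_{k+1}^{-\theta_1}$ and $\langle D\rangle$ by $C(\bar D_{k+1}^{-\kappa_1}+\bar Y_{k+1}^{-\theta_1})$. So the probability that some path from $u$ first fails to be good at position $k+1$ is at most $CQ_0\eps_k$. Also, $u$ fails to be $0$-good with probability at most $C/\bar Y_0$. Up to an event of probability $CQ_0\bar Y_0^{-c}$, then, all paths starting from $u$ or $u'$ are good.

In that case a path of length $1\le l\le2k$ from $u$ to $u'$ consists of two disjoint good paths, of lengths at most $k$, joined by an edge. For each $l$ the expected number of such paths is at most $CQ_0\bar D_k^2/t$. For $k=(1-\eps)\log\log t/\log\lambda$ we have $\bar D_k=t^{o(1)}$. Letting $t$, $\bar Y_0$ and $Q_0$ tend to infinity in this order shows that whp $H_t>2k$. Finally let $\eps\to0$ and $\lambda\to(\theta\kappa)^{-1/2}$. \qed

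\subsection{Proof of Theorem~\ref{thm:4}}\label{s:4}

Here $\alpha\ge3$ and $\delta\ge0$, so that $\gamma\le1/2$. Fix $\eps\in(0,1)$ and put
$$
\ell=(\log t)^{1-\eps},\qquad \Theta=e^{\ell},\qquad T=t/2,\qquad N=T\,\Theta^{-1/4}.
$$
Note that $\Theta=t^{o(1)}$ and that $\Theta$ exceeds every power of $\log t$.

\subsubsection{Lemmas}

Let $\QQ$ be the law of the following variant. The initial degrees and $G_N$ are as before. In each step $j\in(N,T]$ the stubs of $j$ are attached one at a time to vertices of $[0,j-1]$, and the weights are updated after each stub. Let $\mathcal X$ be the event that
$$
\sum_{N<j\le T}\frac{X_j^2}{2S_{j-1}}\le\log^3t\qquad\text{and}\qquad \max_{s\le t}|\Lambda(s)-\mu s|\le t^{3/4}.
$$
It holds whp. For the second condition use the Marcinkiewicz--Zygmund law. For the first, note that whp $\max_{j\le t}X_j\le t$, that $\EE[X^2\ind{X\le t}]=O(\log t)$ and that $S_{j-1}\ge w_*j$.

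Part (ii) of the next lemma is the urn representation of \cite{BBCS}, extended to random initial degrees in \cite{GHHR}. We include the short proof of the form we need.

\begin{lemma}\label{lem:urn}
\emph{(i)} For every event $\mathcal F$ determined by $G_T$ we have $\PP[\mathcal F\cap\mathcal X]\le e^{\log^3t}\,\QQ[\mathcal F\cap\mathcal X]$.

\emph{(ii)} Condition on $G_N$ and let $A\subsetneq[0,N]$ satisfy $w_A(N)\ge\Theta^7$. For each stub of a vertex in $(N,T]$, record only whether its target is in $A$, is in $[0,N]\setminus A$, or is a given $i>N$. Under $\QQ$ these records can be generated from $\bX$ and auxiliary variables, given which they are independent. The auxiliary variables include $\psi_i$, $N<i\le T$, such that the pairs $(X_i,\psi_i)$ are i.i.d.\ and $\psi_i$ is Gamma distributed with shape $X_i+\delta$ given $X_i$. On $\mathcal X$, outside an event of probability at most $e^{-\Theta^2}$, a stub of $j$ hits $A$ with conditional probability at least $\Theta^6/t$, and hits $i\in(N,j)$ with conditional probability at least
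\begin{equation}\label{eq:urn}
(1-o(1))\,\sigma^{-1}\psi_i\,i^{-\gamma}j^{\gamma-1},
\end{equation}
uniformly in $i$ and $j$.
\end{lemma}

\begin{proof}
(i) A sequence of targets for the stubs of $j$ which contains each $i$ exactly $n_i$ times has probability $\prod_iw_i^{n_i}/S_{j-1}^{X_j}$ under $\PP$ and $\prod_i\rise{w_i}{n_i}/\rise{S_{j-1}}{X_j}$ under $\QQ$, where $w_i=w_i(j-1)$. The ratio is at most $\exp(X_j^2/(2S_{j-1}))$. Multiply over $j$.

(ii) Given $\bX$, take independent Gamma variables $\psi_i,\psi_i'$ with shapes $X_i+\delta$ and $S_{i-1}+X_i$, for $N<i\le T$. Take also $\psi_N,\psi'_N$ with shapes $w_A(N)$ and $S_N-w_A(N)$. Put $B_i=\psi_i/(\psi_i+\psi_i')$. Let the stubs choose independently, a stub of $j$ choosing $i\in[N,j)$ with probability $B_i\prod_{i<h<j}(1-B_h)$. Here the index $N$ stands for $A$, and the remaining probability goes to $[0,N]\setminus A$.

Fix an outcome. Let $n_i$ be the number of stubs choosing $i$, and let $r_i$ be the number of stubs of vertices $j>i$ whose choice precedes $i$, where $[0,N]\setminus A$ precedes all indices. The outcome has probability
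$$
\prod_{i=N}^T\EE\left[B_i^{n_i}(1-B_i)^{r_i}\right]=\frac{\rise{w_A(N)}{n_N}\,\rise{(S_N-w_A(N))}{r_N}}{\rise{S_N}{n_N+r_N}}\prod_{i=N+1}^T\frac{\rise{(X_i+\delta)}{n_i}\,\rise{(S_{i-1}+X_i)}{r_i}}{\rise{S_i}{n_i+r_i}} .
$$
We have $n_{i-1}+r_{i-1}=X_i+r_i$ and $n_T=r_T=0$. So this expression reduces to
$$
\rise{w_A(N)}{n_N}\,\rise{(S_N-w_A(N))}{r_N}\prod_{i=N+1}^T\rise{(X_i+\delta)}{n_i}\Big/\rise{S_{i-1}}{X_i},
$$
which is the probability of the outcome under $\QQ$.

A Gamma variable with shape $O(t)$ differs from its mean by more than $t^{3/4}$ with probability at most $2e^{-c\sqrt t}$. On $\mathcal X$ we may therefore assume that, for all $j\in(N,T]$,
$$
\psi_j'=\sigma j+O(t^{3/4}),\qquad \sum_{N<h\le j}\psi_h=(\mu+\delta)(j-N)+O(t^{3/4}).
$$
Since $N=t^{1-o(1)}$, it follows that $B_i=(1+o(1))\psi_i/(\sigma i)$ for $i>N$. By summation by parts,
$$
-\sum_{i<h<j}\log(1-B_h)\le\sum_{i<h<j}\frac{\psi_h}{\psi_h'}=(1-\gamma)\log(j/i)+o(1).
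$$
This proves \eqref{eq:urn}. Finally, $B_N\ge w_A(N)/(4S_N)$ except with probability $2e^{-c\Theta^7}$. A stub then hits $A$ with probability at least $c(\Theta^7/N)(N/T)\ge\Theta^6/t$.
\end{proof}

We now show that neighbourhoods grow geometrically in a graph with independent stubs. Let $V\subseteq(N,T]$. Suppose we are given numbers $p_{ji}\ge0$ for $i<j$ in $V$, and $f_i,g_i$ for $i\in V$. We call these data \emph{$\lambda$-expanding} if the following hold:
\begin{itemize}
\item on $V$ we have $X_i\le\Theta$, $p_{ji}\le\Theta/t$ and $f_i,g_i\in\{0\}\cup[1/\Theta,\Theta]$;
\item $g_i>0$ for at least $t/\Theta$ vertices;
\item with sums over $V$, for all $j\in V$ and all $i\in V$ respectively,
\begin{equation}\label{eq:expand}
\sum_{i<j}p_{ji}\,(X_if_i+g_i)\ge\lambda f_j,\qquad \sum_{j>i}X_j\,p_{ji}\,\bigl((X_j-1)f_j+g_j\bigr)\ge\lambda g_i .
\end{equation}
\end{itemize}
One may think of $f_j$ as the value of an unused stub of $j$, and of $g_i$ as the value of the edges that $i$ will receive.

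\begin{lemma}\label{lem:growth}
Fix $\eta\in(0,1/4)$ and let the data be $\lambda$-expanding with $\lambda\ge2$. Suppose that the stubs choose their targets independently, and that a stub of $j\in V$ hits $i\in V$, $i<j$, with probability at least $p_{ji}$ and hits $A\subseteq[0,N]$ with probability at least $\Theta^6/t$. For large $t$, with probability at least $1-e^{-\Theta}$, at least $t/\Theta^6$ vertices of $V$ lie within distance $2+\log t/\log((1-\eta)\lambda)$ of $A$.
\end{lemma}

\begin{proof}
We discover disjoint sets $\Gamma_1,\Gamma_2,\ldots\subseteq V$, and we stop as soon as $t/\Theta^6$ vertices have been discovered. A stub is \emph{free} until a test on it succeeds or its target is revealed. Let $\Gamma_1$ consist of the vertices whose first stub hits $A$. Given $\Gamma_k$, form $\Gamma_{k+1}$ in two stages.
\begin{itemize}
\item[(a)] For each undiscovered $j\in V$, test its stubs one by one for hitting $\Gamma_k$. At the first success put $j$ in $\Gamma_{k+1}$ and leave its remaining stubs untested.
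\item[(b)] Reveal one by one the targets of the free stubs of $\Gamma_k$. Put each undiscovered target belonging to $V$ in $\Gamma_{k+1}$.
\end{itemize}
The vertices of $\Gamma_k$ are within distance $k$ of $A$. The \emph{value} of a vertex $j$ is $(X_j-1)f_j+g_j$ if it is found in $\Gamma_1$ or in stage (a), and $X_jf_j+g_j$ if it is found in stage (b). It is at most $2\Theta^2$, and the coefficient of $f_j$ is the number of free stubs. Let $\Phi_k$ be the total value of $\Gamma_k$. By the Chernoff bound, $\Phi_1\ge\Theta^4/2$ except with probability $e^{-\Theta^5/8}$.

Given the exploration so far, the free stubs are independent, and each is conditioned only to avoid part of $A$ and of the discovered set. This can only raise the probabilities of its other targets. At the start of round $k$, the stubs of undiscovered vertices have not been tested against $\Gamma_k$.

In stage (a), put $z_j=\sum_{i\in\Gamma_k,\,i<j}p_{ji}$. Then $X_jz_j\le\Theta^{-4}$, and $j$ is found with probability at least $(1-\Theta^{-4})X_jz_j$. Removing at most $t/\Theta^6$ discovered vertices from either sum in \eqref{eq:expand} lowers it by at most $2\Theta^{-2}$. If the right-hand side is not zero, this is a fraction at most $2/\Theta$ of it. Hence the expected value gained in stage (a) is at least $(1-3/\Theta)\lambda\sum_{i\in\Gamma_k}g_i$. For the same reason, each free stub of $j$ revealed in stage (b) gains at least $(1-2/\Theta)\lambda f_j$ in conditional expectation.

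Thus $\Phi_{k+1}$ is a sum of adapted variables in $[0,2\Theta^2]$. Their conditional means have lower bounds which are known at the start of the round and which add up to at least $(1-3/\Theta)\lambda\Phi_k$. (After stopping, replace the variables by these bounds.) By the Chernoff bound for adapted sums, the probability that we have not stopped and $\Phi_{k+1}<(1-\eta)\lambda\Phi_k$ is at most $\exp(-c\Phi_k/\Theta^2)$.

Outside an event of probability at most $e^{-\Theta}$, we therefore have $\Phi_k\ge((1-\eta)\lambda)^{k-1}\Theta^4/2$ until we stop. Before stopping $\Phi_k<t$, and the claim follows.
\end{proof}

It remains to find expanding data. For $\omega=0$ this requires the convergence of a truncated spectral radius. For constant initial degrees such a convergence is proved in \cite{HZ}, also by a probabilistic argument.

\begin{lemma}\label{lem:test}
If $\omega=0$, fix $\lambda\in(2,\nu)$. If $\omega\ge1$, let $\lambda=c\,\ell^\omega$ with $c$ small enough. Outside an event of probability at most $\exp(-t^{1/3})$, the pairs $(X_i,\psi_i)_{N<i\le T}$ determine $\lambda$-expanding data in which $p_{ji}$ is at most the quantity in \eqref{eq:urn}.
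\end{lemma}

\begin{proof}
Let $(X,\psi)$ have the common law of the pairs. For a function $|\phi|\le\Theta$ and an interval $I\subseteq(N,T]$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\sum_{i\in I}\frac{\phi(X_i,\psi_i)}{i}=\EE[\phi(X,\psi)]\sum_{i\in I}\frac1i+O(t^{-1/4})
\end{equation}
except with probability $\exp(-t^{2/5})$. We use this a bounded number of times.

\medskip
\noindent\underline{Case $\omega\ge1$:}
\medskip

If $\delta=0$, let $I_1=(N,\sqrt{NT}]$ and $I_2=(\sqrt{NT},T]$. If $\delta>0$, let $I_1=(T/4,T/2]$ and $I_2=(T/2,T]$. Choose $c_0>0$ such that $\PP[\psi\ge c_0X\mid X]\ge1/2$ almost surely. Let $V=V_1\cup V_2$, where
$$
V_1=\{i\in I_1:X_i\le\Theta^{1/4},\ \psi_i\ge c_0X_i\},\qquad V_2=\{j\in I_2:X_j\le\Theta^{1/4}\}.
$$
Put $p_{ji}=c_1X_i(ij)^{-1/2}$ for $i\in V_1$ and $j\in V_2$, and $p_{ji}=0$ otherwise. For small $c_1$ this is at most \eqref{eq:urn}. By \eqref{eq:hoeff}, we have $|V_1|\ge cN$, and the sums
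$$
\Sigma_1=\sum_{i\in V_1}\frac{X_i^2}{i},\qquad \Sigma_2=\sum_{j\in V_2}\frac{X_j(X_j-1)}{j}
$$
are both of order $\ell^\omega$. Indeed, the truncated second moment is of order $\ell$ if $\alpha=3$, the harmonic sums are of order $\ell$ if $\delta=0$, and otherwise each is of order 1. Take $f_j=(T/j)^{1/2}$ on $V_2$ and $g_i=X_i(T\Sigma_2/(i\Sigma_1))^{1/2}$ on $V_1$, with $f$ and $g$ zero elsewhere. Then \eqref{eq:expand} holds with equality for $\lambda=c_1\sqrt{\Sigma_1\Sigma_2}$. The required bounds on $p$, $f$ and $g$ are immediate.

\medskip
\noindent\underline{Case $\omega=0$:}
\medskip

We use constants $R$, $\Delta$, $J$ and $n_0$, chosen below. For $1\le n\le n_0$ let $I_n=(Te^{-n\Delta},Te^{-(n-1)\Delta}]$. Let $V$ consist of the vertices in these intervals with $X_i\le R$ and $1/R\le\psi_i\le R$. Let $\tilde m_0,\tilde m_1,\tilde m_2$ be the expectations of $\psi^2$, $X\psi$ and $X(X-1)$ on the event $\{X\le R,\ 1/R\le\psi\le R\}$. They converge to the moments \eqref{eq:moments} as $R\to\infty$. Put
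$$
e_d=(1-\Delta)\sigma^{-1}e^{-(1/2-\gamma)\Delta(d+1)},\qquad
\tilde\nu=\left(\tilde m_1+\sqrt{\tilde m_0\tilde m_2}\right)\Delta\sum_{d=1}^Je_d .
$$
Since $\sigma(1/2-\gamma)=\delta/2$, we can choose $R$, $\Delta$ and $J$ so that $\tilde\nu>\lambda$ and all $\tilde m_k$ are positive.

For $j\in I_n$ and $i\in I_{n+d}$ with $1\le d\le J$, put $p_{ji}=e_d\,\psi_i(ij)^{-1/2}$, and let $p_{ji}=0$ otherwise. For large $t$ this is at most \eqref{eq:urn}. For $i\in I_n$ we look for $f$ and $g$ of the form
$$
f_i=(T/i)^{1/2}F_n^+,\qquad g_i=(T/i)^{1/2}\psi_i\sqrt{\tilde m_2/\tilde m_0}\;F_n^-,
$$
where $F_n^\pm\ge0$ are constants, taken to be zero outside $1\le n\le n_0$. By \eqref{eq:hoeff}, both inequalities in \eqref{eq:expand} hold for large $t$ provided that, for some $\lambda'>\lambda$ and both signs,
\begin{equation}\label{eq:eigen}
\Delta\sum_{d=1}^Je_d\left(\tilde m_1F^\pm_{n\pm d}+\sqrt{\tilde m_0\tilde m_2}\,F^\mp_{n\pm d}\right)=\lambda'F_n^\pm,\qquad 1\le n\le n_0 .
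\end{equation}

The matrix on the left is $\tilde\nu$ times the restriction to $1\le n\le n_0$ of the transition matrix of a Markov chain on $\mathbb Z\times\{+,-\}$. This chain moves in the direction of its sign by $d$, with probability proportional to $e_d$. It then changes sign with a fixed probability in $(0,1)$. We claim that the spectral radius of the restriction tends to 1 as $n_0\to\infty$.

Fix $\eta>0$. The chain has no drift, so for large $k$ it is within $\eta k$ of its starting position after $k$ steps with probability at least $1/2$. From there it can return to its initial state by at most $\eta k+2$ unit steps, each of probability at least $c$. So for some $k'\in[k,k+\eta k+2]$ the $k'$-step return probability is at least $c^{\eta k+2}/(2\eta k+6)$. The $k'$-th root of this number is arbitrarily close to 1 if $\eta$ is small and $k$ is large. For $n_0>2Jk'+2$ all these loops from the central position stay in $[1,n_0]$, and the claim follows.

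For large $n_0$, the Perron--Frobenius theorem now provides a non-zero, non-negative solution of \eqref{eq:eigen} with $\lambda'>\lambda$. Some $F_n^-$ is positive. Otherwise the equation at the largest $n$ with $F^+_n>0$ would fail. By \eqref{eq:hoeff}, $g$ is then positive on at least $ct$ vertices. All non-zero values of $f$ and $g$, as well as $X_i$ and $tp_{ji}$, lie between two positive constants.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:4}}

\noindent\underline{Upper bound:}

\medskip

Take $\lambda$ as in Lemma~\ref{lem:test}, fix $\eta\in(0,1/4)$ and put $k=2+\log t/\log((1-\eta)\lambda)$. Form the clusters with $N_1=N/\Theta^8$, so that $r=O(\ell)=o(\log t/\log\log t)$. Call the $N$-part $A$ of a cluster \emph{heavy} if $w_A(N)\ge\Theta^7$. By Lemma~\ref{lem:clusters}, whp both $u$ and $u'$ lie in clusters with heavy $N$-parts.

For heavy $A$ let $\mathcal B_A$ be the set of vertices within distance $k$ of $A$ in $G_T$. By Lemmas~\ref{lem:urn}(ii), \ref{lem:growth} and \ref{lem:test}, and a union bound over the clusters, the $\QQ$-probability that $\mathcal X$ holds and some heavy $A$ has $|\mathcal B_A|<t/\Theta^6$ is at most $2te^{-\Theta}$. By Lemma~\ref{lem:urn}(i) its $\PP$-probability is at most $2te^{\log^3t-\Theta}=o(1)$.

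So whp $w_{\mathcal B_A}(T)\ge w_*t/\Theta^6$ for all heavy $A$. For two heavy parts $A$ and $A'$, apply Lemma~\ref{lem:connect} to $\mathcal B_A$ and $A'$, with $s=n=T$ and $y=2$. The exponent is at least $ct\cdot\Theta^{-6}\cdot\Theta^7/t=c\Theta$, and there are at most $t^2$ pairs. Hence whp any two heavy parts are at distance at most $k+2$, and $H_t\le k+4r+2$.

If $\omega=0$, let $\lambda\to\nu$ and $\eta\to0$. If $\omega\ge1$, then $k\sim\log t/((1-\eps)\omega\log\log t)$, and we let $\eps\to0$.

\bigskip

\noindent\underline{Lower bound:}

\medskip

Let $K$ be the matrix with entries $K_{ij}\ind{i<j}$, for $0\le i,j\le t$, and let $\|K\|$ be its operator norm on Euclidean space. If $\delta>0$, comparison with integrals gives
$$
\sum_{i<j}\frac{K_{ij}}{\sqrt{i+1}}\le\frac{2/\delta}{\sqrt{j+1}},\qquad \sum_{j>i}\frac{K_{ij}}{\sqrt{j+1}}\le\frac{2/\delta}{\sqrt{i+1}},
$$
so $\|K\|\le2/\delta$ by Schur's test. If $\delta=0$, then $K$ is dominated by a matrix of rank one and $\|K\|\le C\log t$.

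We work on the event that $Q\le Q_0$ and $\max_{0\le i\le t}X_i\le t$. Let $\bar m_0,\bar m_1,\bar m_2$ be the moments \eqref{eq:moments} restricted to $\{X\le t\}$, and put $\bar m=\bar m_1+\sqrt{\bar m_0\bar m_2}$. Take expectations in Lemma~\ref{lem:paths}. An inner vertex of $\pi$ with $o$ older neighbours contributes $\bar m_o$, and the two end vertices contribute a bounded factor.

Classify the paths of length $l$ by the direction of each edge, towards an older or a younger vertex. For given directions, the sum over $\pi$ of the product of the $K_{ij}$ is at most the sum of the entries of a product of $l$ matrices $K$ or $K^{\top}$. It is therefore at most $(t+1)\|K\|^l$. Along a path, the inner vertices with $o=0$ and with $o=2$ alternate, and $\bar m_0/\bar m_2$ is bounded away from zero and infinity. So the products of the vertex factors, summed over the directions, are at most $C\bar m^{\,l}$. Averaging over $u$ and $u'$, the probability that our event holds and $H_t=l$ is at most
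$$
\frac{CQ_0}{t}\bigl((1+\eps)\,\bar m\,\|K\|\bigr)^l .
$$
Now $\bar m\|K\|\le\nu$ if $\omega=0$, and $\bar m\|K\|\le C(\log t)^\omega$ otherwise. Sum over $l\le(1-\eps)\log t/\log((1+\eps)\nu)$ in the first case, and over $l\le(1-\eps)\log t/(\omega\log\log t)$ in the second. Both sums tend to zero. Letting $Q_0\to\infty$ and $\eps\to0$ completes the proof. \qed

\end{document}
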